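# A reciprocity law for all critical values of metaplectic $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known algebraicity theorems for the standard $L$-function of a Siegel cusp form of degree $n$ and half-integral weight require a large scalar weight, and a parity relation between the point and the twisting character. We prove a reciprocity law under the whole of $\operatorname{Aut}(\mathbb C)$, at every critical point and for every twist of finite order. It holds in all weights greater than $n$, scalar or not, at all levels and over every totally real field. For the classical parity the doubling method shows that the period is the Petersson norm. The other parities are reached through the transfer to $GL_{2n}$.

## 1. Introduction

For a motive of odd weight over a totally real field $F$ of degree $d$, the critical points fill an interval. Deligne's conjecture predicts that the values there, under all twists of finite order, are governed by $2^d$ periods. The standard $L$-function of a Siegel cusp form $f$ of degree $n$ and half-integral weight $k=(k_{v,i})$ resembles the $L$-function of such a motive. Put its centre at $\frac12$ and let $k_0$ be the least entry of $k$. The critical points of the gamma factor $\prod_{v,i}\Gamma_{\mathbb C}(s+k_{v,i}-i)$ are the numbers $\frac12+j$ with $j\in\mathbb Z$ and $|j|<k_0-n$. If $\chi$ is a Hecke character of finite order, we call $(j,\chi)$ a *critical pair*, of *sign*
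$$\varepsilon=\big((-1)^{j+n}\chi_v(-1)\big)_{v\mid\infty}\in\{\pm1\}^d.$$

Earlier results in arbitrary degree concern scalar weights and the single sign $+=(1,\dots,1)$. Shimura [Sh00, Theorem 28.8] proved algebraicity over $\overline{\mathbb Q}$ for weights above $\frac{3n}2+1$. Bouganis [Bou18] bounded the field of values, under conditions on the characters. Mercuri [Me18] removed those conditions for $F=\mathbb Q$. His main theorem needs $k>2n$, and gives equivariance under the automorphisms that fix a Gauss sum, certain roots of unity and the Hecke eigenvalues of the entire space of modular forms. He obtains full equivariance on a shorter interval. For integral weights the closest results are [HPSS22] and [HK26].

We remove the restrictions on the sign, the weight and the automorphism. Let $k_0>n$, which is exactly the condition for the interval to be non-empty, and let $\Lambda$ be the system of eigenvalues of $f$. Theorem 7.2 gives non-zero periods $\Omega^\varepsilon(\Lambda)$ such that
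$$\sigma\left(\frac{L^S(\frac12+j,f,\chi)}{(2\pi i)^{dnj}\,\mathfrak g(\chi)^n\,\Omega^\varepsilon(\Lambda)}\right)=\frac{L^S(\frac12+j,f^\sigma,\chi^\sigma)}{(2\pi i)^{dnj}\,\mathfrak g(\chi^\sigma)^n\,\Omega^\varepsilon(\Lambda^\sigma)}$$
for every critical pair and every $\sigma\in\operatorname{Aut}(\mathbb C)$. The centre, quadratic twists and non-tempered forms are all included. Theorem 5.3 shows that $i^{dn}\pi^{|k|+dn/2}\langle f,f\rangle$ serves as the period for the sign $+$. Euler factors at a finite set $S$ of bad places are omitted (see Remark 7.5), and we do not identify the periods with those of a motive.

Sections 2–5 treat the sign $+$ by the doubling method [Gar84, Bö85, PR87], with differential operators of the kind used in [Bö85] and [Liu20]. The auxiliary field in [Me18] comes from the projection onto cusp forms. We never need the rationality of this projection, because the cuspidal part of the doubling kernel does not depend on the choice of a complement to the cusp forms. Integral weights are carried along for later use; for them the results of these sections overlap with [HPSS22, HK26].

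Sections 6–7 treat all signs. Gan and Ichino [GI18] factor the $L$-function into $L$-functions of self-dual representations of general linear groups. The symplectic factors are covered by the theory of Shalika periods [GR14, JST19, JLST25]. For the orthogonal factors we construct auxiliary Siegel forms of integral weight, apply the first part to them, and use a theorem of Harder and Raghuram [HR20]. Descent and base change have served similar purposes for symmetric powers; see [Ch23]. This second part rests on Arthur's classification [Ar13], and hence on the twisted weighted fundamental lemma, for which see [HD26]. The first part does not.

## 2. Modular forms and their conjugates

Let $\mathcal O$, $D_F$, $\mathbf a$ and $\mathbb A_{\mathbf f}$ be the integers, discriminant, set of real places and finite adeles of $F$. Let $\psi$ be the character of $\mathbb A/F$ equal to $e^{2\pi ix}$ at each real place. Hecke characters of $F$ have finite order, $\chi^\sigma=\sigma\circ\chi$, and $\operatorname{sgn}\chi=(\chi_v(-1))_{v\in\mathbf a}$. We write $c$ for complex conjugation and $t_\sigma\in\widehat{\mathbb Z}^\times\subset\mathbb A_{\mathbf f}^\times$ for the cyclotomic character of $\sigma$. A quantity is *equivariant* if every $\sigma$ sends it to the same quantity formed from the conjugated data.

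The only properties of the Gauss sum that we use are $\mathfrak g(\chi)\ne0$ and
$$\sigma(\mathfrak g(\chi))=\chi^\sigma(t_\sigma)\,\mathfrak g(\chi^\sigma).\tag{2.1}$$
Let $S$ be a finite set of finite places containing the divisors of $2D_F$. By the Siegel–Klingen theorem [Sh00, Theorem 18.12], the following are equivariant for $m\in\mathbb Z$:
$$L^S(m,\chi)\quad(m\le0),\qquad \frac{L^S(m,\chi)}{(2\pi i)^{dm}D_F^{1/2}\mathfrak g(\chi)}\quad(m\ge1,\ \operatorname{sgn}\chi=(-1)^m).\tag{2.2}$$

Let $G_n=Sp_{2n}$, with Siegel parabolic $P$, and put
$$\mathbf m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad \mathbf n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad J_n=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
A tilde denotes the metaplectic double cover. We write the canonical lift of $\gamma\in G_n(F)$ as $\gamma_\infty\gamma_{\mathbf f}$. Let $\omega$ be the Weil representation on $C_c^\infty(\mathbb A_{\mathbf f}^n)$ in which $\mathbf n(b)$ multiplies by $\psi({}^txbx)$. If $p\in\widetilde P(\mathbb A_{\mathbf f})$ has upper left block $a_p$, then
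$$(\omega(p)\phi)(0)=\xi(p)|\det a_p|^{1/2}\phi(0)$$
for a genuine unitary character $\xi$.

The formula $\omega(g^\sigma)=\sigma\circ\omega(g)\circ\sigma^{-1}$ defines an automorphism $g\mapsto g^\sigma$ of $\widetilde G_n(\mathbb A_{\mathbf f})$ that lifts conjugation by $\operatorname{diag}(t_\sigma1_n,1_n)$. Indeed, the action on the Heisenberg group shows that the right side is a scalar multiple of such a Weil operator, and the scalar can be absorbed because the local covering groups are perfect. By definition,
$$\sigma\big(\xi(p)|\det a_p|^{1/2}\big)=\xi(p^\sigma)|\det a_p|^{1/2}.\tag{2.3}$$

A *level* is a group $K=\prod K_v$, where $K_v$ lifts $G_n(\mathcal O_v)$ for $v\notin S$ and a sufficiently deep principal congruence subgroup for $v\in S$. We always take the lift that fixes the characteristic function of $\mathcal O_v^n$, so $K^\sigma=K$.

A *weight* is a family $k_{v,1}\ge\dots\ge k_{v,n}$ ($v\in\mathbf a$) in $w+\mathbb Z$, where $w\in\{0,\frac12\}$. Put $|k|=\sum k_{v,i}$. Let $(\rho_k,V_k)$ be the tensor product of the representations of highest weights $k_v$. For each highest weight we fix a rational structure and a positive rational symmetric form with $(\rho(a)x,x')=(x,\rho({}^ta)x')$.

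Let $\mathcal N_k$ be the space of nearly holomorphic modular forms $\mathbb H_n^{\mathbf a}\to V_k$ of all congruence levels, and $\mathcal S_k$ the subspace of holomorphic cusp forms. The group $\widetilde G_n(\mathbb A_{\mathbf f})$ acts smoothly on them by $\gamma_{\mathbf f}f=f\|_k\gamma_\infty^{-1}$. We put
$$\langle f,g\rangle=\operatorname{Vol}(\Gamma\backslash\mathbb H_n^{\mathbf a})^{-1}\int_{\Gamma\backslash\mathbb H_n^{\mathbf a}}\big(\rho_k(y)f(z),\overline{g(z)}\big)\,d^\times z,$$
where $d^\times z=\Delta(z)^{-n-1}dx\,dy$ and $\Delta(z)=\prod_v\det y_v$. By Siegel's volume formula and (2.2), the volume lies in $\pi^{dn(n+1)/2}\mathbb Q^\times$.

The Fourier coefficients of $f\in\mathcal N_k$ are indexed by totally positive semi-definite matrices $T$, and are polynomials in the $(\pi y_v)^{-1}$. Apply $\sigma$ to their coefficients, and move the variables and the tensor factor at $v$ to $\sigma\circ v$. This gives a form $f^\sigma\in\mathcal N_{k^\sigma}$, where $k^\sigma$ is the permuted weight, and cusp forms go to cusp forms [Sh00, §10 and Theorem 14.12]. The case $w=\frac12$ also follows from the case $w=0$ on multiplying by the series
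$$\theta_\phi(z)=\sum_{x\in F^n}\phi(x)\exp(2\pi i\operatorname{Tr}{}^txzx),$$
which have no common zero.

An *eigenform* is a non-zero $f\in\mathcal S_k$, fixed by a level, that is an eigenvector of the spherical Hecke algebras outside $S$. At $v\notin S$ it generates the spherical constituent of the representation unitarily induced from a character $p\mapsto\xi(p)^{2w}\prod_i\lambda_{v,i}^{\operatorname{ord}a_i}$ of the Borel subgroup, the $a_i$ being the diagonal entries of $a_p$. Set
$$\Lambda_v(X)=(1-X)^{1-2w}\prod_{i=1}^n(1-q_v^w\lambda_{v,i}X)(1-q_v^w\lambda_{v,i}^{-1}X),$$
$$L^S(s,f,\chi)=\prod_{v\notin S}\Lambda_v\big(\chi(\varpi_v)q_v^{-s-w}\big)^{-1}.$$
Here $\chi(\varpi_v)=0$ if $\chi_v$ is ramified, so adding such places to $S$ changes nothing. Write $\Lambda=(\Lambda_v)_v$, and let $\mathbb Q(\Lambda)$ be the field generated by the coefficients.

**Lemma 2.1.** *If $f$ is an eigenform of level $K$ with system $\Lambda$, then $f^\sigma$ is an eigenform of level $K$ with system $\Lambda^\sigma$.*

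*Proof.* We first show that $(gf)^\sigma=g^\sigma f^\sigma$. For $w=0$ this is Shimura's reciprocity law [Sh00, Lemma 10.5]. For $\theta_\phi$ it holds by the definition of $g^\sigma$, since $g\theta_\phi=\theta_{\omega(g)\phi}$. For $w=\frac12$, apply it to $f\theta_\phi$ and cancel $g^\sigma\theta_\phi^\sigma$.

Up to a $\mathbb Q$-valued character, the unnormalised inducing character is
$$(\xi(p)|\det a_p|^{1/2})^{2w}\prod_i(q_v^w\lambda_{v,i})^{\operatorname{ord}a_i}.$$
Send a function $\Phi$ in the induced space to the function $g^\sigma\mapsto\sigma(\Phi(g))$. This intertwines $g$ with $g^\sigma$, and by (2.3) it replaces each $q_v^w\lambda_{v,i}$ by its conjugate. As $q_v^{2w}\in\mathbb Q$, the lemma follows. ∎

It follows that $\Lambda$ has finitely many conjugates. By unitarity they are all real, so $\mathbb Q(\Lambda)$ is a totally real number field. Each eigenspace therefore has a basis of forms with Fourier coefficients in a totally real field.

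## 3. Algebraicity of Eisenstein series

In Sections 3–5 we fix a weight $k$ with $k_0>n$, and data $\kappa,m,\chi$ with
$$\kappa\in w+\mathbb Z,\qquad n<\kappa\le k_0,\qquad m\in\{\kappa-n,\ n+1-\kappa\},\qquad\operatorname{sgn}\chi=(-1)^{\kappa-w}.\tag{3.1}$$
We may suppose $\chi$ unramified outside $S$. We exclude one case, which never occurs in half-integral weight:
$$F=\mathbb Q,\quad m=1,\quad\chi^2=1.\tag{X}$$
Put $\nu=n+1$ if $w=0$ and $m\ge1$, and $\nu=n$ otherwise. Put $\alpha=\frac{s+n+\kappa}2$ and $\beta=\frac{s+n-\kappa}2$. At $s=m$ we have
$$(\alpha,\beta)=(\kappa,0)\quad\text{or}\quad(\alpha,\beta)=(n+\tfrac12,\ n+\tfrac12-\kappa).\tag{3.2}$$

Let $\iota:G_n\times G_n\to G_{2n}$ be the embedding that corresponds to $(z,z')\mapsto\operatorname{diag}(z,z')$. It lifts to the covers, compatibly with the Weil representations. Let
$$\delta=\iota(J_n,1)\,\mathbf m\begin{pmatrix}1_n&1_n\\0&1_n\end{pmatrix},\qquad J=J_{2n}.$$
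Each of $\iota(G_n,1)$ and $\iota(1,G_n)$ acts simply transitively on the open orbit of $\delta$ in $P\backslash G_{2n}$ [PR87]. Fix $\delta_{\mathbf f}=(\delta_v)$ and $J_{\mathbf f}=(J_v)$, with components in the lifted maximal compact subgroups outside $S$.

Fix a level $K$ in degree $n$. Define $\Phi_s=\prod\Phi_{v,s}$ on $\widetilde G_{2n}(\mathbb A_{\mathbf f})$ by the rule
$$\Phi_s(ph)=\xi(p)^{2w}\chi(\det a_p)|\det a_p|^{s+n}\Phi_s(h)$$
and the following local conditions. For $v\notin S$, $\Phi_{v,s}$ is the normalised spherical vector. For $v\in S$, it is supported on $\widetilde P\delta_v\iota(K_v,1)$ and equals $1$ on $\delta_v\iota(K_v,1)$. For $Z=X+iY\in\mathbb H_{2n}^{\mathbf a}$ put
$$E(Z,s)=\Xi(s)\sum_{\gamma\in P(F)\backslash G_{2n}(F)}\Phi_s(\gamma_{\mathbf f})\,(\Delta^\beta\|_\kappa\gamma_\infty)(Z),$$
$$\Xi(s)=L^S(s+n,\chi)^{1-2w}\prod_{l=0}^{n-1}L^S(2s+2l+2w,\chi^2).$$

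**Theorem 3.1** (Shimura).

(i) *$E(Z,s)$ is holomorphic at $s=m$, and $E(\cdot,m)$ is a nearly holomorphic form of weight $\kappa$.*

(ii) *For totally positive $T$, the $T$-th Fourier coefficient of $E(Z,s)$ is*
$$D_F^{-n(2n+1)/2}\,W_T(Y,s)\,L^S(s,\chi\chi_T)^{1-2w}\prod_{v\nmid\infty}g_{T,v}(q_v^{m-s}).$$
*Here $\chi_T$ is the character of $F(\sqrt{(-1)^n\det T})$. The $g_{T,v}$ are Laurent polynomials, almost all equal to $1$. They are the stable integrals*
$$\int_{\operatorname{Sym}_{2n}(F_v)}\Phi_{v,s}(J_v\mathbf n(b))\,\psi_v(-\operatorname{tr}Tb)\,db,\qquad\operatorname{vol}\operatorname{Sym}_{2n}(\mathcal O_v)=1,\tag{3.3}$$
*multiplied by $\Xi_v(s)L_v(s,\chi\chi_T)^{2w-1}$ when $v\notin S$.*

(iii) *At $s=m$ the archimedean factor is*
$$W_T(Y,m)=C_\infty\,N_{F/\mathbb Q}(\det T)^{\alpha-n-1/2}\,e^{-2\pi\operatorname{Tr}TY},\qquad|C_\infty|\in\big(\pi^{2n\alpha}\Gamma_{2n}(\alpha)^{-1}\big)^d\,\mathbb Q^\times.$$

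Part (ii) is in [Sh00, §16], and (iii) is the case (3.2) of the formulas in [Sh82]. Part (i) is [Sh00, Theorem 17.12] in degree $2n$ at $\mu=m+n$. For non-trivial level its only exception is (X). That theorem is stated for the section whose support at $S$ is a small neighbourhood of the base point of $P\backslash G_{2n}$. If the neighbourhood is small enough, $\Phi_s$ is a finite linear combination of right translates of that section, so (i) holds for $\Phi_s$ too.

**Proposition 3.2.** *There is a constant $C$, independent of $\chi$, with*
$$|C|\in2^{wdn}D_F^{(1/2-w)\nu}\pi^{d\nu m+dn\kappa}\,\mathbb Q^\times,$$
*such that $E_\chi=C^{-1}\mathfrak g(\chi)^{-\nu}E(\cdot,m)$ satisfies $E_\chi^\sigma=E_{\chi^\sigma}$.*

*Proof.* We begin with the non-singular coefficients. The functionals $\phi\mapsto(\omega(J_v)\phi)(0)$ and $\phi\mapsto(\omega(\delta_v)\phi)(0)$ are constants $C_{J,v}$ and $C_{\delta,v}$ times integration over $F_v^{2n}$ and over an $n$-dimensional subspace, with rational Haar measures. Comparison with the self-dual measures gives
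$$\prod_v|C_{J,v}/C_{\delta,v}|=(2^dD_F)^{-n/2}.$$
We have $J_v^\sigma=pJ_v$ and $\delta_v^\sigma=p'\delta_v$, where $p,p'\in\widetilde P$ satisfy $\det a_p=t_\sigma^{2n}$ and $\det a_{p'}=t_\sigma^n$. The definition of $g^\sigma$ gives $\xi(p)=\sigma(C_{J,v})/C_{J,v}$ and $\xi(p')=\sigma(C_{\delta,v})/C_{\delta,v}$.

Let $s\in m+\mathbb Z$. By (2.3), the function $h^\sigma\mapsto\sigma(\Phi_{v,s}(h))$ lies in the induced space for $\chi^\sigma$. Its support and invariance show that it is our section for $\chi^\sigma$ divided by $\xi(p')^{2w}\chi_v^\sigma(t_\sigma)^n$. Apply $\sigma$ to (3.3) and substitute $b\mapsto t_\sigma^{-1}b$. We obtain the integral for $\chi^\sigma$ multiplied by
$$\chi_v^\sigma(t_\sigma)^n\big(\xi(p)/\xi(p')\big)^{2w}.$$
As this holds for infinitely many $s$, it holds for the polynomials $g_{T,v}$. Hence
$$\mathfrak g(\chi)^{-n}\prod_v(C_{\delta,v}/C_{J,v})^{2w}g_{T,v}(1)$$
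is equivariant.

If $\nu=n$, the power of $N(\det T)$ in (iii) is rational, and the $L$-value, when present, is equivariant by (2.2). If $\nu=n+1$, the exponent is $m-\frac12$. The numbers $\mathfrak g(\chi_T)$ and $i^{dn}N(\det T)^{1/2}$ both transform by $\chi_T(t_\sigma)$. So by (2.2) the product $N(\det T)^{m-1/2}L^S(m,\chi\chi_T)$ is $i^{dn}(2\pi i)^{dm}D_F^{1/2}\mathfrak g(\chi)$ times an equivariant number.

Finally, $\Gamma_{2n}(\alpha)\in\pi^{n^2}\mathbb Q^\times$ and $2n\alpha-n^2=n(m+\kappa)$. Collecting the constants gives $C$ of the stated size such that $R=E_\chi^\sigma-E_{\chi^\sigma}$ has only singular Fourier coefficients.

It remains to show that $R=0$; singular forms are used in the same way in [HK26]. At a fixed real place, with $N=2n$, consider the Maass operators
$$M^+=\det Y^{\frac{N-1}2-\kappa}\det(\partial_Z)\det Y^{\kappa-\frac{N-1}2},\qquad M^-=\det Y^{\frac{N+3}2}\det(\partial_{\bar Z})\det Y^{-\frac{N-1}2}.$$
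The operator $M^-M^+$ is invariant in weight $\kappa$. By Cayley's identity it multiplies $\Delta^\beta$, and hence $E(Z,s)$, by
$$4^{-N}\prod_{l=0}^{N-1}(\alpha-\tfrac l2)(\beta-1-\tfrac l2).$$
At $s=m$ this is a non-zero rational number, by (3.2). On Fourier expansions $M^-M^+$ is given by a formula with rational coefficients in $T_v$ and $(\pi Y_v)^{-1}$, so $\sigma$ only permutes these operators among the real places. Thus $R$ has the same non-zero eigenvalue, and it suffices to prove $M^+R=0$.

Lift $R$ to the real group. Let $\mathfrak n$ be the nilradical of the Siegel parabolic at our place. Since $R$ is singular, it is killed on the left by $\det\in S(\mathfrak n)$. By automorphy it is killed by the conjugates of $\det$ under a congruence subgroup, and by Zariski density by all conjugates under $G_{2n}(\mathbb C)$. Their span is stable under the adjoint action, so it also kills $R$ on the right. The Cayley transform takes $\det$ to the element of $S(\mathfrak p^+)$ that acts as $M^+$. Hence $M^+R=0$. ∎

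## 4. An integral expression for the $L$-function

For a polynomial $Q$ on $\operatorname{Sym}_{2n}(\mathbb C)$, let $D^Q$ be the Maass–Shimura operator in weight $\kappa$ with leading term $Q(\partial_Z)$. The polynomials decompose over $\mathbb Q$ into irreducible $GL_{2n}$-modules $\mathcal P_\mu$, of highest weight $2\mu$ for partitions $\mu$. By [Sh00, Theorem 12.13 and Lemma 13.9], for $Q\in\mathcal P_\mu$ we have
$$D^Q(\Delta^\beta\|_\kappa\gamma)=(\alpha)_\mu\,Q\big((Z-\bar Z)^{-1}-(c_\gamma Z+d_\gamma)^{-1}c_\gamma\big)\,\Delta^\beta\|_\kappa\gamma,\tag{4.1}$$
where $(\alpha)_\mu=\prod_{i=1}^{2n}\prod_{l=0}^{\mu_i-1}(\alpha-\frac{i-1}2+l)$. At $s=m$ this is a positive rational number. If $Q$ is rational and homogeneous, then $(2\pi i)^{-\deg Q}D^Q$ commutes with $\sigma$, up to the permutation of places [Sh00, Theorem 14.12].

Identify $V_k\otimes V_k$ with $\operatorname{End}V_k$ by the symmetric form. For $v\in\mathbf a$ define
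$$Q_v\begin{pmatrix}A&B\\{}^tB&A'\end{pmatrix}=\rho_{k_v-\kappa}(B).$$
This is a polynomial because $\kappa\le k_0$. Let $Q_{v,\mu}$ be its component in $\mathcal P_\mu$. Let $\mathbb D_s$ be the operator
$$\bigotimes_v\sum_\mu(\alpha)_\mu^{-1}D^{Q_{v,\mu}},$$
followed by restriction to $Z=\operatorname{diag}(z,z')$. Each $Q_{v,\mu}$ transforms under $GL_n\times GL_n$ as $Q_v$ does. Therefore $\mathbb D_s$ carries the action of $\iota(g,g')$ in weight $\kappa$ to the action of $(g,g')$ in weight $k$ in each variable.

Put
$$\mathcal K_{k,\chi}=(2\pi i)^{dn\kappa-|k|}\,\mathbb D_mE_\chi,\qquad \mathcal L(m,f,\chi)=\frac{L^S(m,f,\chi)}{i^{d\nu(\kappa-w)}D_F^{(1/2-w)\nu}\pi^{d\nu m+|k|}\,\mathfrak g(\chi)^\nu}.$$

**Proposition 4.1.**

(i) *$\mathcal K_{k,\chi}$ lies in $\mathcal N_k^K\otimes\mathcal N_k$, and $\mathcal K_{k,\chi}^\sigma=\mathcal K_{k^\sigma,\chi^\sigma}$.*

(ii) *The inner product of $\mathcal K_{k,\chi}$, in either variable, with an element of $\mathcal S_k$ lies in $\mathcal S_k$.*

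(iii) *If $f$ is an eigenform of level $K$, then $L^S(s,f,\chi)$ is finite at $m$ and*
$$\langle\mathcal K_{k,\chi}(\cdot,z'),f\rangle=u\,\mathcal L(m,f,\chi)\,f^c(z').$$
*Here $|u|\in\mathbb Q^\times$, and $u$ is independent of $f$ and $\chi$ and is the same for $k$ and $k^\sigma$.*

*Proof.* In each variable $\mathcal K_{k,\chi}$ is nearly holomorphic of bounded degree and level, so it lies in a finite-dimensional space. It is therefore a finite tensor. Proposition 3.2 and the rationality of the operators give (i).

Let $s$ be real and large. For $\gamma=\delta$ and $Z=\operatorname{diag}(z,z')$, the upper right block of the matrix in (4.1) is $-(z+z')^{-1}$. Hence $\mathbb D_s(\Delta^\beta\|_\kappa\delta_\infty)=u_0\,2^{-|k|-2dn\beta}R_\beta$, where $u_0$ is a root of unity that depends on $k$ only through $|k|$, and
$$R_\beta(z,z')=\rho_k\Big(\frac{z+z'}{2i}\Big)^{-1}\Delta(z)^\beta\Delta(z')^\beta\prod_v\Big|\det\frac{z_v+z'_v}2\Big|^{-2\beta}.$$
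For $f\in\mathcal S_k$ we have $f^c(z)=\overline{f(-\bar z)}$, and
$$\int_{\mathbb H_n^{\mathbf a}}R_\beta(z,z')\rho_k(y)\overline{f(z)}\,d^\times z=I_k(\beta)f^c(z').$$
To see this, move $z'$ to $i1_n$, pass to the bounded domain $\mathcal D$ and average over $U(n)$. This also shows that, up to a fixed power of $2$,
$$I_k(\beta)=\prod_v\frac1{\dim V_{k_v}}\int_{\mathcal D}\operatorname{tr}\rho_{k_v}(1-\zeta\bar\zeta)\,\det(1-\zeta\bar\zeta)^{\beta-n-1}d\zeta.$$
Harish-Chandra's formula for the formal degree [HC56, Theorem 4] evaluates this as
$$I_k(\beta)=C_n^d\prod_v\prod_{i\le l}(k_{v,i}+k_{v,l}+2\beta-i-l)^{-1},$$
with $C_n$ depending only on $n$. When $k+\beta$ is the scalar weight $n+1$, the integral is the Euclidean volume of $\mathcal D$, so $C_n\in\pi^{n(n+1)/2}\mathbb Q^\times$. At $s=m$ every factor $k_{v,i}+k_{v,l}+2\beta-i-l$ is a positive integer, by (3.2).

Because of the support of $\Phi_s$ at $S$, only the terms $\gamma=\delta\iota(g,1)$ with $g\in G_n(F)$ occur in $E$. Let $\Gamma$ be the congruence subgroup defined by $K$, and give $K$ volume $1$. Unfolding and strong approximation give
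$$\langle\mathbb D_sE(\cdot,z'),f\rangle=\frac{u_0\,2^{-|k|-2dn\beta}I_k(\beta)}{\operatorname{Vol}(\Gamma\backslash\mathbb H_n^{\mathbf a})}\;\Xi(s)\int_{G_n(\mathbb A_{\mathbf f})}\Phi_s(\delta_{\mathbf f}\iota(g,1))\,(gf)^c(z')\,dg.\tag{4.2}$$
The right side is a holomorphic cusp form whose level does not depend on $s$. Such forms make up a finite-dimensional space, so the left side stays in it under continuation to $s=m$. Using $\iota(1,g)$ gives the same conclusion in the other variable. This proves (ii).

Let $f$ be an eigenform of level $K$. The local integrals at $S$ in (4.2) fix $f$. The unramified doubling identity ([PR87] for $w=0$; [Li92], [Ga12] for $w=\frac12$) says that for $v\notin S$,
$$\Xi_v(s)\int_{G_n(F_v)}\Phi_{v,s}(\delta_v\iota(g,1))\,\overline{gf}\,dg=L_v(s,f,\chi)\,\bar f.$$
The left side of (4.2) is holomorphic at $m$, and $I_k(\beta)/\operatorname{Vol}(\Gamma\backslash\mathbb H_n^{\mathbf a})$ is a non-zero rational number there. So $L^S(m,f,\chi)$ is finite. Since $2^{|k|}\in2^{wdn}\mathbb Q^\times$ and $2\beta\in\mathbb Z$, dividing by $(2\pi i)^{|k|-dn\kappa}C\,\mathfrak g(\chi)^\nu$ gives (iii). ∎

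## 5. The Petersson norm as a period

The following lemma takes the place of the rationality of the Eisenstein space.

**Lemma 5.1.** *Let $U$ and $U'$ be complements of a subspace $\mathcal S$ in a vector space $\mathcal N$. Suppose that $A+B=A'+B'$, with $A,A'\in\mathcal S\otimes\mathcal S$, $B\in U\otimes U$ and $B'\in U'\otimes U'$. Then $A=A'$.*

*Proof.* Write $B=\sum x_i\otimes y_i$ with linearly independent $x_i\in U$. They remain independent modulo $\mathcal S$. As $B$ and $B'$ have the same image in $(\mathcal N/\mathcal S)\otimes\mathcal N$, all the $y_i$ lie in $U'$. So $A'-A=B-B'$ lies in both $\mathcal N\otimes\mathcal S$ and $\mathcal N\otimes U'$, and is zero. ∎

**Theorem 5.2.** *Assume (3.1) and exclude (X). For every eigenform $f\in\mathcal S_k$, every $g\in\mathcal S_k$ and every $\sigma\in\operatorname{Aut}(\mathbb C)$,*
$$\sigma(\langle f,g\rangle)\,\mathcal L(m,f^\sigma,\chi^\sigma)=\langle f^\sigma,g^{c\sigma c}\rangle\,\sigma(\mathcal L(m,f,\chi)).$$

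*Proof.* Choose a level $K$ that fixes $f$. Averaging over $K$ commutes with $\operatorname{Aut}(\mathbb C)$, so we may suppose that $K$ fixes $g$. By Proposition 4.1(ii),
$$\mathcal K_{k,\chi}=A_{k,\chi}+B_{k,\chi},\qquad A_{k,\chi}\in\mathcal S_k\otimes\mathcal S_k,\quad B_{k,\chi}\in\mathcal S_k^\perp\otimes\mathcal S_k^\perp,$$
where $\mathcal S_k^\perp$ is the orthogonal complement in $\mathcal N_k$. Apply Lemma 5.1 to the two complements $(\mathcal S_k^\perp)^\sigma$ and $\mathcal S_{k^\sigma}^\perp$ of $\mathcal S_{k^\sigma}$. It gives $A_{k,\chi}^\sigma=A_{k^\sigma,\chi^\sigma}$.

The space $\mathcal S_k^K$ is the orthogonal sum of its eigenspaces. By Lemma 2.1, $\sigma$ and $c\sigma c$ map them in the same way to those of $\mathcal S_{k^\sigma}^K$. So we may take $g$ in the eigenspace of $f$. Let $(f_i)$ be a basis of this space, and $M_{il}=\langle f_i,f_l\rangle$. By Proposition 4.1(iii), the corresponding component of $A_{k,\chi}$ is
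$$u\,\mathcal L(m,f,\chi)\sum_{i,l}(M^{-1})_{li}\,f_i\otimes f_l^c.$$
The matching component of $A_{k^\sigma,\chi^\sigma}$ has the same expression in terms of $f_i^\sigma\otimes(f_l^c)^\sigma$, with the matrix $\langle f_i^\sigma,f_l^{c\sigma c}\rangle$. Comparing coefficients proves the theorem with $u\mathcal L$ in place of $\mathcal L$, and shows that the two $L$-values vanish together.

If they do not vanish, take $\sigma=c$ and $g=f$. We have $\langle f^c,f^c\rangle=\langle f,f\rangle$. By (2.1) and (3.1) we also have $\overline{\mathcal L(m,f,\chi)}=\mathcal L(m,f^c,\bar\chi)$. Hence $u$ is real. As $|u|$ is rational, so is $u$, and it cancels. ∎

**Theorem 5.3.** *Let $f$ be an eigenform of half-integral weight $k$, with $k_0>n$, whose Fourier coefficients lie in a CM field. Put*
$$\Omega(f)=i^{dn}\pi^{|k|+dn/2}\langle f,f\rangle.$$
*For every critical pair $(j,\chi)$ of sign $+$ and every $\sigma\in\operatorname{Aut}(\mathbb C)$,*
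$$\sigma\left(\frac{L^S(\frac12+j,f,\chi)}{(2\pi i)^{dnj}\mathfrak g(\chi)^n\Omega(f)}\right)=\frac{L^S(\frac12+j,f^\sigma,\chi^\sigma)}{(2\pi i)^{dnj}\mathfrak g(\chi^\sigma)^n\Omega(f^\sigma)}.$$

*Proof.* Take $m=\frac12+j$, $\kappa=n+\frac12+|j|$ and $g=f$ in Theorem 5.2. Then $f^{c\sigma c}=f^\sigma$ and $i^{dn(\kappa-w)}=\pm i^{dnj+dn}$. ∎

## 6. Self-dual representations of general linear groups

### 6.1. Regular representations and their periods

Let $\tau$ be a self-dual cuspidal representation of $GL_N(\mathbb A)$, with central character $\omega_\tau$, and let $r=\lfloor N/2\rfloor$. Call $\tau$ *regular of type* $w\in\{0,\frac12\}$ if its infinitesimal character at each real place consists of distinct elements of $w+\mathbb Z$. Then $\tau|\det|^{w+(N-1)/2}$ is regular algebraic. We use three consequences of [Cl90, Théorème 3.13, Lemmes 4.6 and 4.9].

* At $v\in\mathbf a$ the parameter of $\tau$ is $\bigoplus_{i=1}^rD(a_{v,i})$, plus a character of order at most two if $N$ is odd. Here $a_{v,1}>\dots>a_{v,r}>0$, and $D(a)$ is induced from $(z/\bar z)^a$.
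* There is a regular self-dual cuspidal $\tau^\sigma$ of the same type, with the $a_{v,i}$ permuted among the places and with $\omega_{\tau^\sigma}=\omega_\tau$.
* For finite $v$ and $x\in w+\mathbb Z$, the number $L_v(x,\tau\otimes\chi)^{-1}$ is equivariant.

The real parameters show that $\tau$ is orthogonal if $w=0$ and symplectic if $w=\frac12$ [Ar13, Theorems 1.4.2 and 1.5.3]. By the theorems of Jacquet and Shalika, the local factors and the global $L$-function of $\tau\otimes\chi$ are finite and non-zero at $x\ge1$, apart from the pole of $\zeta_F$.

Let $N=2r$ and $a(\tau)=\min_va_{v,r}$. A pair $(x,\chi)$ with $x\in w+\mathbb Z$ is *critical* for $\tau$ if $1-a(\tau)\le x\le a(\tau)$. Its *sign* is $(-1)^{x-w}\operatorname{sgn}\chi$. Put
$$A(x,\tau,\chi)=\frac{L^S(x,\tau\otimes\chi)}{(2\pi i)^{dr(x-w)}\mathfrak g(\chi)^r}.$$
For even $N$ we allow $S$ to be any finite set of finite places.

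We say that a family such as $A$ *has a period* on a set of pairs if for every $\sigma$ there is $u_\sigma\in\mathbb C^\times$ with
$$\sigma(A(x,\tau,\chi))=u_\sigma\,A(x,\tau^\sigma,\chi^\sigma)$$
for all pairs in the set. This property passes to products, and to quotients by nowhere vanishing families.

**Theorem 6.1.** *If $w=\frac12$, or if $N=2$, then $A$ has a period on the critical pairs of each sign.*

For $N=2$ this is [Sh78, Theorem 4.3]. In general it is the reciprocity law [JLST25, (1.10)], which completes [GR14] and [JST19]. Over a totally real field that law holds for all of $\operatorname{Aut}(\mathbb C)$, and every critical point is balanced.

**Theorem 6.2** (Harder–Raghuram). *Let $N$ be even, $w=0$ and $S=\emptyset$. Then $A(x,\tau,\chi)/A(x+1,\tau,\chi)$ has a period on the pairs of each sign for which $x$ and $x+1$ are critical.*

This is [HR20, Theorem 7.21] for $GL_N\times GL_1$. No critical value vanishes here, by the functional equation. Both general theorems are stated in their sources for completed $L$-functions. They take the above form because
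$$L_\infty(x)/L_\infty(x+1)=(2\pi)^{dr}\prod_{v,i}(x+a_{v,i})^{-1}.$$

We also need Arthur's multiplicity formula for $Sp_{2n'}$ [Ar13, Theorems 1.5.1 and 1.5.2]. Let $\phi$ be a sum of distinct orthogonal cuspidal representations, of total degree $2n'+1$ and trivial determinant. Let $\mathscr S$ be the group of families of signs on the summands that have determinant $1$. Fix a Whittaker datum. A member $\Pi_v$ of the local packet defines a character $\langle\cdot,\Pi_v\rangle$ of the local component group, and at a finite place every character occurs. The product $\otimes\Pi_v$ is discrete automorphic if $\prod_v\langle\cdot,\Pi_v\rangle$ is trivial on $\mathscr S$.

Suppose that a real component of $\phi$ is $\bigoplus D(a_i)\oplus\operatorname{sgn}^{n'}$, with integers $a_1>\dots>a_{n'}>0$. Its packet contains the holomorphic discrete series of weight $(a_i+i)_i$. The character of this member takes the value $\pm(-1)^i$ on the element that is $-1$ on $D(a_i)$ alone, where $\pm$ depends neither on $i$ nor on the $a_i$ [CR15, §9]. A discrete automorphic representation with such real components is cuspidal [Wa84].

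### 6.2. The orthogonal case

**Proposition 6.3.** *Let $\tau$ be regular of type $0$.*

(i) *Let $N=2r$, and suppose that $a_{v,i}-a_{v,i+1}\ge2$ for all $v$ and $i<r$. If $a(\tau)\ge2$, then $A$ has a period on the critical pairs of each sign. If $a(\tau)=1$, this holds separately for $x=0$ and for $x=1$.*

(ii) *Let $N=2r+1$, and let $S$ contain the divisors of $2D_F$ and the ramified places of $\tau$. For each $x\in\{0,1\}$, the family*
$$A(x,\tau,\chi)=L^S(x,\tau\otimes\chi)\,\mathfrak g(\chi)^{-r-x}$$
*has a period on the characters with $\operatorname{sgn}(\chi\omega_\tau)=(-1)^{r+1}$.*

*Proof.* At points $x\ge1$ the assertions do not depend on $S$. In Steps 1 and 2 we leave out the pairs with $F=\mathbb Q$, $x=1$ and $\chi^2=1$.

*Step 1: part (i) for $x\ge1$.* By Theorem 6.1 we may take $r\ge2$. Fix a sign $\varepsilon$ and put $n'=r+1$. Choose $\eta$ with $\eta^2=1$ and $\operatorname{sgn}\eta=(-1)^{n'}\varepsilon$, and put $\tau_1=\tau\otimes\eta$. Fix a real place $v_0$, a finite place $v_1$ at which $\tau_1$ is unramified, and a CM extension $F'/F$ in which $v_1$ does not split. Put
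$$b_v=a_{v,1}+1\quad(v\ne v_0),\qquad b_{v_0}=a_{v_0,1}\pm1,$$
the sign to be chosen below. By the hypothesis on the gaps, $b_v$ differs from all the $a_{v,i}$ and exceeds $a(\tau)$.

Let $\mathbb T$ be the norm one torus of $F'/F$. The compact group $\mathbb T(F_\infty)\times\mathbb T(F_{v_1})$ injects into $\mathbb T(F)\backslash\mathbb T(\mathbb A)$. So there is an automorphic character $\vartheta$ of $\mathbb T$ with $\vartheta_v(z)=z^{b_v}$ for $v\in\mathbf a$ and $\vartheta_{v_1}^2\ne1$. Let $\tau_2$ be the automorphic induction of $z\mapsto\vartheta(z/\bar z)$. It is orthogonal, it is supercuspidal at $v_1$, and its real parameters are the $D(b_v)$.

Put $\omega'=\omega_{\tau_1}\omega_{\tau_2}$, so that $\operatorname{sgn}\omega'=(-1)^{n'}$, and let $\phi=\tau_1\boxplus\tau_2\boxplus\omega'$. The group $\mathscr S$ is generated by the elements $s_1$ and $s_2$ that are $-1$ on $\tau_1$ and on $\tau_2$ respectively. Take $\Pi_v$ holomorphic at the real places, and with trivial character at the finite places other than $v_1$.

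List the two-dimensional summands at $v_0$ in decreasing order. For the two choices of $b_{v_0}$, those of $\tau_1$ occupy the positions $\{2,3,\dots,n'\}$ and $\{1,3,\dots,n'\}$. The two choices therefore give opposite values of $\langle s_1,\Pi_{v_0}\rangle$. Take the one with $\prod_{v\in\mathbf a}\langle s_1,\Pi_v\rangle=1$.

At $v_1$ the summand $\tau_2$ is irreducible and the others are sums of characters. So the local component group has a character that is trivial on $s_1$ and takes any prescribed value on $s_2$. Choose $\Pi_{v_1}$ so that the multiplicity formula is satisfied.

We obtain an eigenform $h$ of degree $n'$ and integral weight $k'$, with $k'_0=n'+a(\tau)$. For large $S$ it satisfies
$$L^S(s,h,\chi\eta)=L^S(s,\tau\otimes\chi)\,L^S(s,\tau_2\otimes\chi\eta)\,L^S(s,\omega'\chi\eta).\tag{6.1}$$
By Lemma 2.1 the same identity holds for all conjugates. We may take $h$ with totally real Fourier coefficients.

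Let $(x,\chi)$ be critical of sign $\varepsilon$, with $x\ge1$. Then $\operatorname{sgn}(\chi\eta)=(-1)^{x+n'}$, so Theorem 5.2 applies with $\kappa=x+n'$. Put $p(x,\chi)=(2\pi i)^{dx}\mathfrak g(\chi)$. At $s=x$ the left side of (6.1), divided by $p^{r+2}$, has a period on these pairs. So does each of the last two factors divided by $p$, by Theorem 6.1 and (2.2). These two factors do not vanish. Hence $A$ has a period on these pairs.

*Step 2: part (ii).* For $r=0$ use (2.2). For $r\ge1$ take $\phi=\tau\otimes\omega_\tau$. The group $\mathscr S$ is trivial, so we may take $\Pi_v$ holomorphic at the real places and spherical outside $S$. This gives an eigenform $h$ of degree $r$, with least weight at least $r+1$, such that $L^S(s,h,\chi\omega_\tau)=L^S(s,\tau\otimes\chi)$. Apply Theorem 5.2 with $\kappa=r+1$ and $m=0,1$.

*Step 3: the omitted pairs.* Let $F=\mathbb Q$ and $\chi^2=1$. For characters $\chi'$ with the parity of $\chi$, put
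$$u_\sigma(\chi')=\sigma(A(1,\tau,\chi'))\big/A(1,\tau^\sigma,\chi'^\sigma).$$
By Steps 1 and 2 this equals a constant $u_\sigma$ whenever $\chi'^2\ne1$. Choose a cubic character $\varphi$ that is ramified at a prime where $\tau$ is not. It cuts out a totally real field $F_1$. The base change $\tau_{F_1}$ is cuspidal [AC89] and satisfies our hypotheses. Away from finitely many places,
$$L(s,\tau_{F_1}\otimes\chi'\circ N_{F_1/\mathbb Q})=\prod_{l=0}^2L(s,\tau\otimes\chi'\varphi^l).$$
No pair is omitted over $F_1$. So, by (2.1), the product $\prod_lu_\sigma(\chi'\varphi^l)$ does not depend on $\chi'$. Compare $\chi$ with a character $\chi'$ such that $\chi'^6\ne1$. Five of the six factors equal $u_\sigma$, and therefore $u_\sigma(\chi)=u_\sigma$.

*Step 4: part (i) for $x\le0$.* First take $S=\emptyset$. Let $u_\sigma^\varepsilon$ be the constants found for $x\ge1$, and let $h_\sigma^\varepsilon$ be those of Theorem 6.2. The pairs $(0,\chi)$ of sign $\varepsilon$ then have the constant $h_\sigma^\varepsilon u_\sigma^{-\varepsilon}$. This settles the case $a(\tau)=1$.

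If $a(\tau)\ge2$, comparing $x=1$ with $x=2$ gives $h_\sigma^\varepsilon u_\sigma^{-\varepsilon}=u_\sigma^\varepsilon$ for every $\varepsilon$. Descending induction on $x$ shows that $u_\sigma^\varepsilon$ serves for all critical pairs of sign $\varepsilon$. For general $S$, multiply by the equivariant numbers $L_v(x,\tau\otimes\chi)^{-1}$. ∎

## 7. Critical values

We return to an eigenform $f$ of half-integral weight $k$ with $k_0>n$. For $b\ge1$ put $[b]=\{\frac{1-b}2,\frac{3-b}2,\dots,\frac{b-1}2\}$.

**Proposition 7.1.** *There are self-dual cuspidal representations $\tau_i$ of $GL_{N_i}(\mathbb A)$, unramified outside $S$, and integers $b_i\ge1$ with $\sum N_ib_i=2n$, that have the following properties.*

(i) *At $v\in\mathbf a$, the sums $a+l$, with $a$ in the infinitesimal character of some $\tau_i$ and $l\in[b_i]$, are the $2n$ numbers $\pm(k_{v,1}-1),\dots,\pm(k_{v,n}-n)$.*

(ii) *Each $\tau_i$ is regular, of type $\frac12$ if $b_i$ is odd and of type $0$ if $b_i$ is even.*

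(iii) *For all $\sigma$ and $\chi$,*
$$L^S(s,f^\sigma,\chi)=\prod_i\prod_{l\in[b_i]}L^S(s+l,\tau_i^\sigma\otimes\chi).$$

*Proof.* Let $\Pi$ be an irreducible summand of the cuspidal representation generated by $f$. Normalise the theta correspondence so that the form $x^2$ gives our $\omega$. By [GI18, Theorem 1.1 and the proof of Proposition 3.1], for $R>2n+1$ the product of the local lifts $\theta(\Pi_v)$ is discrete automorphic on the split group $SO_{2R+1}$. Its Arthur parameter has the form $\bigoplus_i\tau_i\boxtimes S_{b_i}\oplus S_{2R-2n}$, where $S_b$ is the $b$-dimensional representation of $SL_2$. By [Ar13, Theorem 1.5.2], every $\theta(\Pi_v)$ lies in the local packet of this parameter.

For $v\notin S$ the lift is unramified, and its Satake parameter is that of $\Pi_v$ together with the $q_v^l$, $l\in[2R-2n]$. A packet with an unramified member has an unramified parameter, which gives the Satake parameter of that member [Ta17, §4.1]. So the $\tau_i$ are unramified outside $S$, and (iii) holds for $\sigma=1$.

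For real $v$, the infinitesimal character of $\theta(\Pi_v)$ is that of $\Pi_v$ together with $[2R-2n]$ [Pr96]. It is also that of the parameter [Ta17, §4.1]. This gives (i). The numbers in (i) are distinct elements of $\frac12+\mathbb Z$, which gives (ii). Lemma 2.1 and the equivariance of the local factors of the $\tau_i$ now give (iii) for every $\sigma$. ∎

**Theorem 7.2.** *Let $F$ be totally real, and let $f$ be an eigenform of degree $n$ and half-integral weight $k$, with $k_0>n$ and system of eigenvalues $\Lambda$. There are numbers $\Omega^\varepsilon(\Lambda')\in\mathbb C^\times$, indexed by the signs $\varepsilon\in\{\pm1\}^{\mathbf a}$ and the conjugates $\Lambda'$ of $\Lambda$, with the following property.*

*Let $j$ be an integer with $|j|<k_0-n$, let $\chi$ be any Hecke character of finite order, and put $\varepsilon=(-1)^{j+n}\operatorname{sgn}\chi$. Then*
$$Z(j,f,\chi)=\frac{L^S(\frac12+j,f,\chi)}{(2\pi i)^{dnj}\,\mathfrak g(\chi)^n\,\Omega^\varepsilon(\Lambda)}$$
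*is finite, and $\sigma(Z(j,f,\chi))=Z(j,f^\sigma,\chi^\sigma)$ for all $\sigma\in\operatorname{Aut}(\mathbb C)$. In particular,*
$$Z(j,f,\chi)\in\mathbb Q(\Lambda,\chi).$$

*Proof.* Fix $\varepsilon$, and let $\mathcal X$ be the set of critical pairs of sign $\varepsilon$. For a constituent $(\tau,N,b)$ of Proposition 7.1 put
$$B(j,\tau,\chi)=\big((2\pi i)^{dj}\mathfrak g(\chi)\big)^{-Nb/2}\lim_{s\to\frac12+j}\ \prod_{l\in[b]}L^S(s+l,\tau\otimes\chi).$$
We first show that $B$ is finite and has a period on $\mathcal X$.

*Suppose that $N$ is even.* By Proposition 7.1(i), the strings $\pm a_{v,i}+[b]$ are pairwise disjoint and avoid the interval $(n-k_0,k_0-n)$. In particular $a_{v,r}+[b]$ is disjoint from its negative, so it consists of positive numbers. Hence
$$a_{v,i}-a_{v,i+1}\ge b,\qquad a(\tau)\ge k_0-n+\tfrac{b-1}2.$$
Thus for $(j,\chi)\in\mathcal X$ and $l\in[b]$, the pair $(\frac12+j+l,\chi)$ is critical for $\tau$, and its sign depends only on $\varepsilon$ and $l$. Up to a fixed power of $2\pi i$, we have $B=\prod_lA(\frac12+j+l,\tau,\chi)$. Apply Theorem 6.1 if $b$ is odd, and Proposition 6.3(i) if $b$ is even. When $a(\tau)=1$ we have $k_0=n+\frac12$, so only $j=0$ occurs and the weaker assertion of that proposition suffices.

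*Suppose that $N=2r+1$.* Then $0$ lies in the infinitesimal character of $\tau$. So $b$ is even, $k_{v,n}=n+\frac12$ for every $v$, and $j=0$. The points involved are the integers from $1-\frac b2$ to $\frac b2$.

If $b=2$ and $\operatorname{sgn}(\chi\omega_\tau)=(-1)^{r+1}$, apply Proposition 6.3(ii). If this condition on the signature fails, the parameter of some $\tau_v\otimes\chi_v$ contains the trivial character, and the archimedean factor has a pole at $0$. If it holds and $b\ge4$, that factor has a pole at $-1$. In both cases $B$ vanishes, for $\tau$ and for all its conjugates, provided the completed $L$-function is entire.

This leaves only $N=1$ and $\chi=\tau$. Here $B$ is finite, because $S\ne\emptyset$ and so the zero of $\zeta_F^S$ at $0$ cancels its pole at $1$. This is the only possibly non-zero value of $B$ on $\mathcal X$, and $\sigma$ fixes both $\tau$ and $\chi$. So we may take $u_\sigma=\sigma(B)/B$ if $B\ne0$, and $u_\sigma=1$ otherwise.

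Multiplying over the constituents, we find that the function
$$\mathcal A_\Lambda(j,\chi)=\frac{L^S(\frac12+j,f,\chi)}{(2\pi i)^{dnj}\mathfrak g(\chi)^n}$$
is finite and has a period on $\mathcal X$. Let $\operatorname{Aut}(\mathbb C)$ act on functions on $\mathcal X$ by $(\sigma\mathcal A)(j,\chi^\sigma)=\sigma(\mathcal A(j,\chi))$. We have shown that $\sigma\mathcal A_\Lambda\in\mathbb C^\times\mathcal A_{\Lambda^\sigma}$. If $\mathcal A_\Lambda=0$, take all the periods to be $1$.

Otherwise choose a multiple $\mathcal A'$ of $\mathcal A_\Lambda$ that equals $1$ at some $(j_0,\chi_0)$. Let $U$ be the stabiliser of $\Lambda$, and let $U_0$ be the normal subgroup of finite index that also fixes $\chi_0$. Then $U_0$ fixes $\mathcal A'$. For $y\in\mathbb Q(\chi_0)$, the sum
$$\sum_{\gamma\in U/U_0}\gamma(y\mathcal A')$$
is a $U$-invariant multiple of $\mathcal A_\Lambda$. By the linear independence of field automorphisms, it is non-zero for some $y$. Write it as $\mathcal A_\Lambda/\Omega^\varepsilon(\Lambda)$, and define the other periods by
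$$\sigma\big(\mathcal A_\Lambda/\Omega^\varepsilon(\Lambda)\big)=\mathcal A_{\Lambda^\sigma}/\Omega^\varepsilon(\Lambda^\sigma).$$
By $U$-invariance, $\Omega^\varepsilon(\Lambda^\sigma)$ depends only on $\Lambda^\sigma$. This identity is the asserted reciprocity law. ∎

**Remark 7.3.** Suppose that all $b_i=1$ and $k_0\ge n+\frac32$. Then $L^S(\frac32,f,\chi)\ne0$ for every $\chi$. So the period $\Omega(f)$ of Theorem 5.3 is, up to an equivariant factor, a product of Shalika periods of the $\tau_i$, normalised for the finite $L$-functions. For $n=1$, relations of this kind go back to [Sh81].

**Remark 7.4.** The Petersson norm cannot serve for every sign. Let $F=\mathbb Q$, and let $f$ have degree $1$ and weight $\frac32$ and correspond to an elliptic curve without complex multiplication. Non-zero central twists of both parities exist, since modular symbols span the homology. Hence $\Omega^-/\Omega^+$ is an algebraic multiple of a ratio of two independent periods of the curve, and is transcendental by Schneider's theorem.

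**Remark 7.5.** If $k_{v,n}>n+\frac12$ for at least one $v$, all the $N_i$ are even. The proof of Theorem 7.2 then applies unchanged to the product over all finite places, with the factors at $S$ defined by the $\tau_i$.
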